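\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary stability analysis for active Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Coti Zelati,
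Ertzbischoff and G\'erard-Varet on the linear stability and instability of
homogeneous states in a kinetic model of motility-induced phase separation.
The unstable eigenvalue comes from the intermediate value theorem. Decay with
angular diffusion comes from an explicit Lyapunov functional. Mixing without
diffusion comes from an exact formula for the density and one integration by
parts. No Laplace transform, contour integral or Volterra equation is needed.
The estimates improve on the original ones: the density decays like $t^{-1}$
instead of $t^{-1/2}$, and the diffusive bounds lose no power of the diffusion
coefficient. As a complement, we obtain the conjectured enhanced dissipation
rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main statements}

Self-propelled particles that slow down in a crowd can separate into a dense
and a dilute phase, even though they do not attract each other. This is
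motility-induced phase separation. Physical arguments \cite{CT13,CT15} predict
that a homogeneous state becomes unstable exactly when the flux, that is,
density times speed, starts to decrease with the density. Coti Zelati,
Ertzbischoff and G\'erard-Varet \cite{CEG} proved this at the linear level for
a kinetic model, with quantitative estimates on both sides of the threshold.
The purpose of this note is to prove their two main theorems by elementary
means.

\subsection{The model}
Let $\T=\R/2\pi\Z$ and $e(\theta)=(\cos\theta,\sin\theta)$. The distribution
$f(t,x,\theta)$ of particles with position $x\in\T^2$ and orientation
$\theta\in\T$ obeys
\[
\partial_t f+\mathrm{div}_x\big[f\,v(\rho_f)\,e(\theta)\big]
=\nu\,\partial_\theta^2 f,
\qquad \rho_f=\int_0^{2\pi}f\,\dd\theta .
\]
Here $\nu\ge0$ is the rotational diffusion coefficient. As in \cite{CEG}, the
speed $v$ satisfies
\begin{equation}\label{eq:v}
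v\in C^1([0,1];[0,1]),\qquad v((0,1))\subset(0,1),\qquad v'<0 .
\end{equation}
Linearizing at the constant state $\phi/2\pi$, with $\phi\in(0,1)$, gives
\begin{equation}\label{eq:lin}
\partial_t f+v(\phi)\,e(\theta)\cdot\nabla_x f
+\frac{\phi v'(\phi)}{2\pi}\,e(\theta)\cdot\nabla_x\rho
=\nu\,\partial_\theta^2 f,
\qquad \rho=\int_0^{2\pi}f\,\dd\theta .
\end{equation}
We use throughout the two numbers
\begin{equation}\label{eq:ab}
a:=-\frac{\phi v'(\phi)}{v(\phi)}>0,
\qquad
b:=1-a=\frac{\partial_\rho(\rho v)|_{\rho=\phi}}{v(\phi)} .
\end{equation}

\subsection*{Notation}
For a function $u$ on $\T$, we set
$\av{u}=\frac1{2\pi}\int_0^{2\pi}u\,\dd\theta$, $\|u\|^2=\av{|u|^2}$ and
$\|u\|_{H^1}^2=\|u\|^2+\|\partial_\theta u\|^2$. The even and odd parts of $u$
are $u^{\ev}$ and $u^{\od}$. The Fourier coefficients in $x$ of $f$ and $\rho$
are $f_k$ and $\rho_k$, for $k\in\Z^2$, and $f^{\ini}$ is the initial datum.
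Implicit constants in $\lesssim$ depend only on $a$. A \emph{mode} is a nonzero
solution of \eqref{eq:lin} of the form $\e^{\lambda t}\e^{ik\cdot x}u(\theta)$
with $u$ smooth.

\subsection{Main statements}
The first theorem covers densities at which the flux decreases.

\begin{Thm}[Linear instability]\label{thm:inst}
Assume \eqref{eq:v} and $\partial_\rho(\rho v)|_{\rho=\phi}<0$. Set
$c_\phi:=v(\phi)(a-1)/\sqrt{2a-1}>0$.
\begin{itemize}
\item \underline{Case $\nu=0$.} Every $k\in\Z^2\setminus\{0\}$ carries a mode
with $\lambda=c_\phi|k|$.
\item \underline{Case $\nu>0$.} There are $\nu_0,C_0>0$, independent of $k$ and
$\nu$, such that every $k\in\Z^2\setminus\{0\}$ with $\nu<\nu_0|k|$ carries a
mode with $\lambda$ real and positive, and
\[
\big|\lambda-c_\phi|k|\big|\le C_0\,\nu .
\]
\end{itemize}
\end{Thm}

The second covers densities at which it increases.

\begin{Thm}[Linear stability]\label{thm:stab}
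Assume \eqref{eq:v} and $\partial_\rho(\rho v)|_{\rho=\phi}>0$. Let $f$ solve
\eqref{eq:lin}.
\begin{itemize}
\item \underline{Case $\nu=0$.} Every mode has $\Re\lambda=0$. Moreover, there
is a constant $C_\phi$, independent of $f$, such that for all $k\in\Z^2$ and
$t\ge0$,
\begin{equation}\label{eq:mix}
|\rho_k(t)|\le\frac{C_\phi}{1+|k|t}\,\|f_k^{\ini}\|_{H^1}.
\end{equation}
\item \underline{Case $\nu>0$.} For all $k\in\Z^2\setminus\{0\}$ with
$\nu\le v(\phi)|k|$ and all $t\ge0$,
\begin{equation}\label{eq:dec}
\frac{|\rho_k(t)|}{2\pi}\le\|f_k(t)\|
\le\sqrt{3/b}\;\e^{-b\nu t/12}\,\|f_k^{\ini}\| .
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}
These statements contain Theorems 1.2 and 1.4 of \cite{CEG}.
\begin{enumerate}
\item In \cite{CEG}, estimate \eqref{eq:mix} has $(1+|k|t)^{1/2}$ in the
denominator. That rate was expected there to be essentially sharp, even for
smooth data. It is not; see also Remark \ref{rem:smooth}.
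\item In \cite{CEG}, the bounds \eqref{eq:dec} on $\rho_k$ and $f_k$ carry the
additional factors $1+(|k|/\nu)^{5/4}$ and $1+(|k|/\nu)^{7/4}$. The constants
called $\eta_0$ and $\nu_0$ in their stability theorem can be taken equal to
$b/12$ and $v(\phi)$.
\item It is conjectured in \cite{CEG} that the exponential rate in
\eqref{eq:dec} can be raised to order $(\nu|k|)^{1/2}$. We confirm this in
Section \ref{sec:compl}, which the proofs of the two theorems do not use.
\end{enumerate}
\end{Rem}

\subsection{Related works}
The threshold was derived formally in \cite{CT13,CT15} and observed numerically
in \cite{BBES}. To our knowledge, \cite{CEG} contains the only earlier proof.
There, mixing is obtained by inverting a Laplace transform, collapsing the
contour onto a branch cut, and estimating the resulting Green function.
Diffusive stability is obtained from a Volterra equation, using enhanced
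dissipation, the Paley--Wiener theorem and lower bounds on the dispersion
function in several regions of the complex plane.

Our stability proof replaces both arguments. Our instability proof is a
shortened version of theirs: the rescaling, the dispersion function and the
resolvent comparison come from \cite{CEG}, but we stay on the real axis and do
not need Rouch\'e's theorem.

The tools we use have a history in other problems. The energy of Lemma
\ref{lem:energy} is the analogue of the Kruskal--Oberman energy for the
linearized Vlasov equation \cite{KO}, and a resolvent form of the same
computation appears in \cite[Lemma 6.2]{CEG}. Adding to it a product of density
and current is the standard device of $L^2$ hypocoercivity \cite{Herau,DMS},
applied to orientational diffusion in \cite{DKMS}.

Expansion in angular harmonics is common for this model \cite{CT13}. The
polynomial $1-rz^2$ of Section \ref{sec:mix} is the Jost function of the
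resulting Jacobi matrix, which is of Bernstein--Szeg\H{o} type; see \cite{GI}.
Dividing by it is a counterpart on the circle of Morrison's transform
\cite{Morrison}, which reduces the linearized Vlasov equation to free
transport. Commuting such a transform with a weak diffusion, as we do in
Section \ref{sec:compl}, is the idea of \cite{HM} and of the wave operator
method \cite{LWZ,WZZ}.

\section{Strategy of proof}

\subsection{Reduction}
When $\nu=0$, the coefficient $f_0$ does not depend on time, so the claims about
$k=0$ are immediate. For $k\ne0$, write $k=|k|e(\alpha)$ and
\[
f_k(t,\theta)=g\big(v(\phi)|k|t,\ \theta-\alpha\big),
\qquad \mu:=\frac{\nu}{v(\phi)|k|} .
\]
Since $k\cdot e(\theta)=|k|\cos(\theta-\alpha)$ and $\rho_k=2\pi\av{f_k}$,
equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:red}
\partial_t g+i\cos\theta\,\big(g-a\av{g}\big)=\mu\,\partial_\theta^2 g .
\end{equation}
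Equivalently, $(\partial_t+L_\mu)g=ia\av{g}\cos\theta$, where
$L_\mu:=i\cos\theta-\mu\partial_\theta^2$. The generator of \eqref{eq:red} is
$\mu\partial_\theta^2$ plus an operator bounded on every $H^s(\T)$. Hence
\eqref{eq:red} is well posed in each of these spaces, and by density it suffices
to prove estimates for smooth solutions.

\begin{Thm}[Reduced instability]\label{thm:inst-red}
Let $a>1$ and $\lambda_0:=(a-1)/\sqrt{2a-1}$. There are $\mu_0,C_0>0$, depending
only on $a$, such that for $0\le\mu<\mu_0$, equation \eqref{eq:red} has a
nonzero smooth solution $\e^{\lambda t}u(\theta)$ with $\lambda>0$ and
$|\lambda-\lambda_0|\le C_0\mu$.
\end{Thm}

\begin{Thm}[Reduced stability]\label{thm:stab-red}
Let $0<a<1$, and let $g$ solve \eqref{eq:red}.
\begin{itemize}
\item \underline{Case $\mu=0$.} If $g=\e^{\lambda t}u(\theta)$ with $u\ne0$,
then $\Re\lambda=0$. In general,
\begin{equation}\label{eq:mix-red}
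|\av{g(t)}|\lesssim(1+t)^{-1}\|g^{\ini}\|_{H^1},\qquad t\ge0 .
\end{equation}
\item \underline{Case $0<\mu\le1$.} We have
\begin{equation}\label{eq:dec-red}
\|g(t)\|\le\sqrt{3/b}\;\e^{-b\mu t/12}\,\|g^{\ini}\|,\qquad t\ge0 .
\end{equation}
\end{itemize}
\end{Thm}

Undoing the rescaling multiplies both $\lambda$ and $\mu$ by $v(\phi)|k|$. In
view of \eqref{eq:ab}, this gives Theorem \ref{thm:inst}, with
$\nu_0=v(\phi)\mu_0$, and Theorem \ref{thm:stab}.

\subsection{Main steps}
In \textbf{Section \ref{sec:modes}} we compute the growing mode for $\mu=0$. We
also show that $\|g\|^2-a|\av{g}|^2$ never increases. This quantity is positive
definite exactly when $a<1$, which explains the threshold. In
\textbf{Section \ref{sec:mix}} we change the unknown so that the coupling becomes
a source that is even in $\theta$, while the density becomes an odd moment. The
density then does not see the source. In \textbf{Section \ref{sec:inst}} we show
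that the dispersion function is real on the positive axis and still changes sign
for small $\mu$. In \textbf{Section \ref{sec:stab}} we add one cross term to the
energy and obtain exponential decay.

\section{Modes without diffusion}\label{sec:modes}

The two lemmas of this section hold for every $\mu\ge0$, and will be used again
with diffusion.

\begin{Lem}\label{lem:disp}
Let $\lambda>0$, and let $h_\mu$ be a smooth solution of
$(\lambda+L_\mu)h_\mu=1$. If
\[
D_\mu(\lambda):=b+a\lambda\av{h_\mu}
\]
vanishes, then $\e^{\lambda t}(1-\lambda h_\mu)$ is a nonzero solution of
\eqref{eq:red}.
\end{Lem}

\begin{proof}
The function $u=1-\lambda h_\mu$ satisfies $(\lambda+L_\mu)u=i\cos\theta$ and
$a\av{u}=1-D_\mu(\lambda)=1$.
\end{proof}

For $\mu=0$ we have $h_0=(\lambda+i\cos\theta)^{-1}$. Its imaginary part has
mean zero, so the substitution $s=\tan\theta$ gives
\[
\av{h_0}=\Big\langle\frac{\lambda}{\lambda^2+\cos^2\theta}\Big\rangle
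=\frac1\pi\int_\R\frac{\lambda\,\dd s}{1+\lambda^2+\lambda^2s^2}
=\frac1{\sqrt{1+\lambda^2}} .
\]
Therefore
\begin{equation}\label{eq:D0}
D_0(\lambda)=1-a+\frac{a\lambda}{\sqrt{1+\lambda^2}},
\qquad
D_0'(\lambda)=\frac{a}{(1+\lambda^2)^{3/2}}>0 .
\end{equation}
If $a>1$, then $1+\lambda_0^2=a^2/(2a-1)$, so $D_0(\lambda_0)=0$. This proves
Theorem \ref{thm:inst-red} for $\mu=0$.\footnote{The function $D_0$ is the
function $D_\zeta$ of \cite{CEG}, with $a=2\pi\zeta$. Its root is printed in
\cite[Proposition 3.5]{CEG} with $\sqrt{2a}$ in place of $\sqrt{2a-1}$. The main
theorems there do not depend on this value.}

\begin{Lem}\label{lem:energy}
Let $g$ solve \eqref{eq:red}, and set
$E:=\|g\|^2-a|\av{g}|^2=b|\av{g}|^2+\|g-\av{g}\|^2$. Then
\begin{equation}\label{eq:energy}
\dot E=-2\mu\|\partial_\theta g\|^2 .
\end{equation}
If $0<a<1$, then $b\|g\|^2\le E\le\|g\|^2$.
\end{Lem}

\begin{proof}
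Multiply \eqref{eq:red} by the complex conjugate of $g-a\av{g}$, average, and
take the real part. The time derivative gives $\frac12\dot E$, the transport
term is purely imaginary, and the diffusion gives
$-\mu\|\partial_\theta g\|^2$. The bounds follow from $|\av{g}|\le\|g\|$.
\end{proof}

If $0<a<1$, $\mu=0$ and $g=\e^{\lambda t}u$ with $u\neq0$, then
$E(t)=\e^{2t\Re\lambda}E(0)$ is constant and positive. Hence $\Re\lambda=0$,
which is the first claim of Theorem \ref{thm:stab-red}.

\section{Mixing without diffusion}\label{sec:mix}

Let $0<a<1$ and, for the moment, $\mu\ge0$. Set $c_n(t):=\av{g(t)\cos n\theta}$,
so that $c_0=\av{g}$ and $g^{\ev}=c_0+2\sum_{n\ge1}c_n\cos n\theta$. Testing
\eqref{eq:red} against $\cos n\theta$ gives
\begin{equation}\label{eq:moments}
\begin{aligned}
\dot c_0&=-ic_1,\\
\dot c_1+\mu c_1&=-\tfrac i2\,(b\,c_0+c_2),\\
\dot c_n+\mu n^2c_n&=-\tfrac i2\,(c_{n-1}+c_{n+1}),\qquad n\ge2 .
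\end{aligned}
\end{equation}
We collect these moments in a generating function. With $z=\e^{i\theta}$, let
\[
G:=c_0+2\sum_{n\ge1}c_nz^n,\qquad r:=2b-1\in(-1,1).
\]
By Parseval's identity,
\begin{equation}\label{eq:G}
\|g^{\ev}\|\le\|G\|\le\sqrt2\,\|g^{\ev}\|,
\qquad \|G\|_{H^1}\le\sqrt2\,\|g\|_{H^1}.
\end{equation}

\begin{Lem}\label{lem:G}
We have $(\partial_t+L_\mu)G=\frac i2\,c_0\,(z^{-1}-rz)$.
\end{Lem}

\begin{proof}
By \eqref{eq:moments} and $2\cos\theta=z+z^{-1}$,
\begin{align*}
(\partial_t-\mu\partial_\theta^2)G
&=-ic_1-i(b\,c_0+c_2)z-i\sum_{n\ge2}(c_{n-1}+c_{n+1})z^n,\\
i\cos\theta\,G
&=\tfrac i2c_0z^{-1}+ic_1+i\big(\tfrac12c_0+c_2\big)z
+i\sum_{n\ge2}(c_{n-1}+c_{n+1})z^n .
\end{align*}
Add the two lines.
\end{proof}

We now divide by $z^{-1}-rz$. Since $|r|<1$, the function
\[
p:=\frac1{z^{-1}-rz}=z+rz^3+r^2z^5+\cdots
\]
is smooth on $\T$ and contains only positive powers of $z$. Thus $U:=pG$ equals
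$c_0z$ plus higher powers of $z$, and so
\begin{equation}\label{eq:c0}
\av{U\sin\theta}=\tfrac i2\,c_0 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:mix-red}]
For $\mu=0$, Lemma \ref{lem:G} reads $(\partial_t+i\cos\theta)U=\frac i2c_0$.
Hence
\[
U(t)=\e^{-it\cos\theta}\,U(0)
+\frac i2\int_0^t\e^{-i(t-s)\cos\theta}c_0(s)\,\dd s .
\]
The last term is even in $\theta$, so it does not contribute to \eqref{eq:c0}.
Using $\partial_\theta\e^{-it\cos\theta}=it\sin\theta\,\e^{-it\cos\theta}$ and
integrating by parts, we find for $t>0$
\begin{equation}\label{eq:formula}
\av{g(t)}=-2i\,\big\langle\sin\theta\,\e^{-it\cos\theta}\,U(0)\big\rangle
=\frac2t\,\big\langle\e^{-it\cos\theta}\,\partial_\theta U(0)\big\rangle .
\end{equation}
Therefore
$(1+t)|\av{g(t)}|\le2\|U(0)\|+2\|\partial_\theta U(0)\|
\lesssim\|g^{\ini}\|_{H^1}$, by \eqref{eq:G} and the smoothness of $p$.
\end{proof}

\begin{Rem}\label{rem:smooth}
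For $H^2$ data, van der Corput's lemma \cite[Chapter VIII, \S1]{Stein} applied to
the last average in \eqref{eq:formula} improves the decay to $t^{-3/2}$. For
example, $a=\frac12$ and $g^{\ini}=1$ give $U(0)=z$ and
$\av{g(t)}=2J_1(t)/t$, where $J_1$ is the Bessel function. Free transport gives
only $t^{-1/2}$, because of the critical points of $\cos\theta$. The factor
$\sin\theta$ in \eqref{eq:formula} vanishes at exactly those points.
\end{Rem}

\section{Instability with rotational diffusion}\label{sec:inst}

\begin{proof}[Proof of Theorem \ref{thm:inst-red} for $\mu>0$]
Let $\lambda>0$. Since
$\Re\av{\bar u\,(\lambda+L_\mu)u}=\lambda\|u\|^2+\mu\|\partial_\theta u\|^2$,
the Lax--Milgram lemma shows that $\lambda+L_\mu$ has an inverse on $L^2(\T)$, of
norm at most $1/\lambda$. The function $h_\mu=(\lambda+L_\mu)^{-1}1$ is smooth,
because it solves a linear ODE with smooth coefficients. It depends continuously
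on $\lambda$, by the resolvent identity. The function
$\theta\mapsto\overline{h_\mu(\theta+\pi)}$ solves the same equation, so it
equals $h_\mu$. Hence $D_\mu$ is continuous and \emph{real} on $(0,\infty)$.

Next, $(\lambda+L_\mu)(h_\mu-h_0)=\mu\,\partial_\theta^2h_0$, so that
\[
|D_\mu(\lambda)-D_0(\lambda)|\le a\lambda\|h_\mu-h_0\|
\le a\mu\|\partial_\theta^2h_0\| .
\]
On $I=[\lambda_0/2,\,3\lambda_0/2]$, the right-hand side is at most $K\mu$, and
$D_0'\ge\kappa$ by \eqref{eq:D0}, where $K,\kappa>0$ depend only on $a$. Put
$C_0=K/\kappa$ and $\mu_0=\lambda_0/(2C_0)$. For $\mu<\mu_0$, the points
$\lambda_0\pm C_0\mu$ lie in $I$. Since $D_0(\lambda_0)=0$, we get
\[
D_\mu(\lambda_0-C_0\mu)\le-\kappa C_0\mu+K\mu=0,
\qquad
D_\mu(\lambda_0+C_0\mu)\ge\kappa C_0\mu-K\mu=0 .
\]
So $D_\mu$ vanishes between these two points, and Lemma \ref{lem:disp} provides
the solution.
\end{proof}

\section{Decay with rotational diffusion}\label{sec:stab}

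The identity \eqref{eq:energy} dissipates everything except the mean $c_0$. The
first two equations of \eqref{eq:moments} supply the missing term.

\begin{proof}[Proof of \eqref{eq:dec-red}]
Recall that $0<b<1$ and $0<\mu\le1$. Set $R:=\|g-c_0\|$, so that
$E=b|c_0|^2+R^2$. The inequalities of Bessel and Poincar\'e give
\[
\big(|c_1|+|c_2|\big)^2\le2|c_1|^2+2|c_2|^2\le R^2\le\|\partial_\theta g\|^2 .
\]
Let $X:=\Im(c_1\overline{c_0})$. By \eqref{eq:moments},
\[
\dot X=-\frac b2|c_0|^2
-\Im\Big[\Big(\frac i2c_2+\mu c_1\Big)\overline{c_0}\Big]+|c_1|^2
\le-\frac b2|c_0|^2+R|c_0|+\frac12R^2 .
\]
Since $bR|c_0|\le\frac14b^2|c_0|^2+R^2$, this implies
$b\dot X\le-\frac14b^2|c_0|^2+\frac32R^2$. Combining with \eqref{eq:energy}, we
see that $\Phi:=E+b\mu X$ satisfies
\[
\dot\Phi\le-\mu\Big(\frac{b^2}4|c_0|^2+\frac12R^2\Big)\le-\frac{b\mu}4E .
\]
Also $|b\mu X|\le b|c_0|R\le\frac12E$, so $\frac12E\le\Phi\le\frac32E$. Hence
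$\dot\Phi\le-\frac{b\mu}6\Phi$, and
\[
b\|g(t)\|^2\le2\Phi(t)\le2\e^{-b\mu t/6}\Phi(0)
\le3\e^{-b\mu t/6}\|g^{\ini}\|^2 .\qedhere
\]
\end{proof}

The proofs of Theorems \ref{thm:inst} and \ref{thm:stab} are now complete.

\section{Two complements}\label{sec:compl}

\subsection{Enhanced dissipation}
Here we rely on one known result, which concerns the uncoupled operator: there
are $C_1,\varepsilon,\mu_1>0$ such that
\begin{equation}\label{eq:free}
\|\e^{-tL_\mu}\|_{L^2\to L^2}\le C_1\,\e^{-\varepsilon\sqrt\mu\,t}
\qquad\text{for } t\ge0,\ 0<\mu<\mu_1 .
\end{equation}
This is \cite[Theorem 1.1]{ABN} for a periodic shear with nondegenerate critical
points, restricted to one Fourier mode. It goes back to \cite{BCZ,Wei}.

\begin{Prop}
Let $0<a<1$. There are $\eta,\mu_2>0$, depending only on $a$, such that for
$0<\mu<\mu_2$ every solution of \eqref{eq:red} satisfies
\[
\|g(t)\|\le2b^{-1/2}\,\e^{-\eta\sqrt\mu\,t}\,\|g^{\ini}\|,\qquad t\ge0 .
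\]
In the original variables, the rate is $\eta\,(v(\phi)\nu|k|)^{1/2}$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:G},
\[
(\partial_t+L_\mu)U=\tfrac i2c_0-\mu F,
\qquad F:=2\,\partial_\theta p\,\partial_\theta G+G\,\partial_\theta^2p ,
\]
and $\|F\|\lesssim\|g\|_{H^1}$ by \eqref{eq:G}. The operator $L_\mu$ preserves
parity, so
\[
(\partial_t+L_\mu)U^{\od}=-\mu F^{\od},\qquad(\partial_t+L_\mu)g^{\od}=0 .
\]
Since $U$ has only positive frequencies, $\|U\|=\sqrt2\,\|U^{\od}\|$. Since $|p|$
is bounded above and below, \eqref{eq:G} shows that $\|U^{\od}\|+\|g^{\od}\|$ is
comparable to $\|g\|$. Duhamel's formula, \eqref{eq:free} and the contractivity
of $\e^{-tL_\mu}$ then give
\[
\|g(T)\|\lesssim\e^{-\varepsilon\sqrt\mu\,T}\|g^{\ini}\|
+\mu\int_0^T\|g(t)\|_{H^1}\,\dd t
\lesssim\Big(\e^{-\varepsilon\sqrt\mu\,T}+\mu T+\sqrt{\mu T}\Big)\|g^{\ini}\| .
\]
The second step uses the Cauchy--Schwarz inequality and two consequences of Lemma
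\ref{lem:energy}, namely $\|g(t)\|\le b^{-1/2}\|g^{\ini}\|$ and
$2\mu\int_0^\infty\|\partial_\theta g\|^2\,\dd t\le\|g^{\ini}\|^2$.

Take $T=M/\sqrt\mu$. Choosing first $M$ large and then $\mu_2$ small, we obtain
$\|g(T)\|\le\frac12\|g^{\ini}\|$. Iterating, and using Lemma \ref{lem:energy}
between multiples of $T$, gives the claim with $\eta=(\log2)/M$.
\end{proof}

\subsection{A variant of the model}
The second model of \cite[Section 7]{CEG} reduces, in our notation, to
\[
\partial_t w+i\cos\theta\,\big(w-a\av{w}\big)+ia\av{w\cos\theta}
=\mu\,\partial_\theta^2w,
\qquad a=\frac{\phi}{1-\phi}.
\]
Make the invertible substitution $w=g+a\av{g}$. Averaging the equation gives
$\partial_t\av{g}=-i\av{g\cos\theta}$, and what remains is \eqref{eq:red} with
$a^2$ in place of $a$. Theorems \ref{thm:inst-red} and \ref{thm:stab-red}
therefore apply. They give the threshold $\phi=\frac12$ of
\cite[Theorem 7.1]{CEG}, together with decay rates.

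\end{document}
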